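\documentclass{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{{\sf R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}

\title{Rainbow Sets and Countable Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If the pairs of countable ordinals are colored so that each color is used at most twice, then there are rainbow sets of every countable order type. J.~Zhang asked whether {\sf ZFC} proves the same for triples. We show that it does. We also determine, for every finite exponent $r\ge 3$, exactly which order types can be guaranteed: the countable ones if $r=3$, those up to and including $\omega^\omega$ if $r=4$, and those below $\omega^\omega$ if $r\ge 5$.\footnote{{\bf Key words and phrases:} rainbow Ramsey theorem, partition relation, countable ordinal, ultrafilter.}
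\end{abstract}

Let $r$ and $k$ be positive integers. A coloring $c$ of $[\omega_1]^r$ is \emph{$k$-bounded} if no color is used more than $k$ times. A set $Y\subseteq\omega_1$ is \emph{rainbow} if $c$ is one-to-one on $[Y]^r$. For an ordinal $\alpha\le\omega_1$ consider the following statement, which is also written $\omega_1\to^{poly}(\alpha)^r_{k\text{-}bdd}$.
\begin{quote}
$\R(\alpha,r,k)$: Every $k$-bounded coloring of $[\omega_1]^r$ has a rainbow set of order type $\alpha$.
\end{quote}
The study of such relations goes back to Galvin; see \cite{ACS} for their history. For pairs the situation is described by two theorems.

\begin{theorem}[Baumgartner and Hajnal \cite{BH}, Galvin]\label{pairs}
$\R(\alpha,2,k)$ holds for all $\alpha<\omega_1$ and all finite $k$.
\end{theorem}

\begin{theorem}[Galvin, Todor\v{c}evi\'c \cite{T83}]
$\R(\omega_1,2,2)$ fails under the Continuum Hypothesis, but it is consistent with {\sf ZFC}.
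\end{theorem}

Theorem \ref{pairs} comes from Galvin's observation that the ordinary partition relation $\omega_1\to(\alpha)^r_k$ implies $\R(\alpha,r,k)$: number the members of each color class, and take a set homogeneous for the numbering. For $r=2$ the ordinary relation is the Baumgartner--Hajnal theorem. Todor\v{c}evi\'c \cite{T83} proved a version of Theorem \ref{pairs} for closed copies of $\alpha$, and Jakob and Zhang \cite{JZ} have recently obtained a consistent analogue for pairs from $\omega_2$.

For triples Galvin's observation gives nothing beyond $\omega+1$, because $\omega_1\not\to(\omega+2)^3_2$. Moreover, Zhang \cite[Section 5]{Zhang} showed that a coloring of $[\omega_1]^3$ whose color classes are merely finite need not have a rainbow set of size four. He asked whether {\sf ZFC} proves $\R(\alpha,3,2)$ for every countable $\alpha$ \cite[Question 5.4]{Zhang}, and whether $\R(\omega_1,3,2)$ is consistent. The following theorem answers both questions, together with their versions for all larger exponents.

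\begin{theorem}\label{main}
Let $3\le r<\omega$, $2\le k<\omega$ and $\alpha\le\omega_1$. Then $\R(\alpha,r,k)$ holds if, and only if, one of the following is true:
\begin{enumerate}
\item[(a)] $r=3$ and $\alpha<\omega_1$;
\item[(b)] $r=4$ and $\alpha\le\omega^\omega$;
\item[(c)] $r\ge5$ and $\alpha<\omega^\omega$.
\end{enumerate}
\end{theorem}

In Section 1 we introduce trees of ultrafilters and obtain rainbow sets of every type below $\omega^\omega$, for all exponents (Theorem \ref{finite}). In Section 2 we treat triples (Theorem \ref{triples}), and in Section 3 we reach $\omega^\omega$ for quadruples (Theorem \ref{quadruples}). In Section 4 we give the colorings which show that these results are sharp. Section 5 lists some open problems.

All proofs are in {\sf ZFC}, and exponentiation is ordinal exponentiation. Iterated ultrafilter limits and reflection by elementary submodels are standard tools of the partition calculus; see \cite{HL} for the latter. For an ultrafilter $W$, ``$W$-most'' means ``all members of some set in $W$''.

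\section{Trees of ultrafilters and types below $\omega^\omega$}

Throughout Sections 1--3, $c$ is a $k$-bounded coloring of $[\omega_1]^r$. For finite sets $p,q\subseteq\omega_1$ we write $p\sim q$ if $p$ and $q$ are \emph{distinct} $r$-element sets with $c(p)=c(q)$.

Let $W$ be an ultrafilter on $[\omega_1]^{<\omega}$. Call $W$ \emph{evasive} if for each ordinal $y$ we have $y\notin F$ for $W$-most $F$. Write
\[
 p\sim_W q\quad\text{if}\quad p\cup F\sim q\cup F\ \text{ for $W$-most }F.
\]
The principal ultrafilter at $\emptyset$ is evasive, and for it $\sim_W$ is $\sim$. A nonprincipal ultrafilter on $\omega_1$ will be regarded as an evasive ultrafilter on singletons.

\begin{lemma}\label{bounded}
If $W$ is evasive and $p,q$ are finite, then fewer than $k$ ordinals $y\notin p$ satisfy $p\cup\{y\}\sim_W q$.
\end{lemma}
\begin{proof}
Suppose that $y_1,\dots,y_k$ are distinct such ordinals. Choose $F$ which contains none of them and witnesses all $k$ relations. Then $q\cup F$ and the sets $p\cup\{y_i\}\cup F$ are $k+1$ distinct sets of the same color.
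\end{proof}

By a \emph{tree} we mean a rooted tree $T$ without infinite branches, whose nodes are countable ordinals, together with an ultrafilter $u_t$ on the set of children of each inner node $t$. Here an \emph{inner} node is one which is not a leaf. The subtree formed by $t$ and its descendants, with its ultrafilters, is denoted $T_t$. For each inner node $t$ we require:
\begin{enumerate}
\item[(T1)] every child of $t$ is smaller than $t$;
\item[(T2)] if $\gamma<t$, then $u_t$-most children $s$ satisfy $\min T_s>\gamma$.
\end{enumerate}
Inequalities between nodes always refer to the order of the ordinals. Note that $u_t$ is nonprincipal.

Define ultrafilters $U_t$ on $\omega_1$ by recursion. If $t$ is a leaf, $U_t$ is principal at $t$. If $t$ is inner, then $A\in U_t$ if and only if $A\in U_s$ for $u_t$-most $s$. For inner $t$, the ultrafilter $U_t$ contains the set of leaves of $T_t$ and all intervals $(\gamma,t)$ with $\gamma<t$.

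A tree has \emph{height $n$} if all its leaves are at distance $n$ from the root. For example, the interval $(0,\omega^n]$ becomes a tree of height $n$ if the children of $\omega^{j+1}\cdot(\xi+1)$ are the ordinals $\omega^{j+1}\cdot\xi+\omega^j\cdot i$ for $0<i<\omega$, and the $u_t$ are arbitrary nonprincipal ultrafilters.

Let $S$ be a finite set of inner nodes, taken from pairwise disjoint trees each of which has some finite height. A \emph{script over $S$} is a finite sequence of variables $z_1,\dots,z_l$, each with a designated \emph{parent}, which is either a member of $S$ or an earlier variable. A variable ranges over the children of the value of its parent. The heights of the trees determine which variables range over leaves. These are the \emph{outputs}, and they are not parents. We require every other variable to be the parent of some variable.

A property of the values holds \emph{almost surely} if it holds for most $z_1$, for most $z_2$, \dots, for most $z_l$, where at each step ``most'' refers to the ultrafilter at the parent. Each property almost surely holds or almost surely fails. The outputs are almost surely distinct, and they almost surely avoid any given ordinal. So, by forming the set of outputs, a script $\sigma$ determines an evasive ultrafilter $W$. We write $\sim_\sigma$ for $\sim_W$. The empty script is allowed.

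For a finite set $Y\subseteq\omega_1$, call $(Y,S)$ \emph{safe} if $p\not\sim_\sigma q$ for all $p,q\subseteq Y$ and all scripts $\sigma$ over $S$. In particular $Y$ is then rainbow. The relation $p\sim_\sigma q$ is possible only if $p\ne q$ and $\sigma$ has exactly $r-|p|=r-|q|$ outputs. Hence only scripts with fewer than $r$ outputs matter, and there are finitely many of these.

\begin{lemma}\label{extend}
Let $(Y,S)$ be safe and let $t\in S$. For $u_t$-most children $s$ of $t$, the pair remains safe when $s$ is added to $Y$, if $s$ is a leaf, or to $S$, if $s$ is inner.
\end{lemma}
\begin{proof}
There are finitely many new requirements, so it is enough to show that each holds for $u_t$-most $s$.

Suppose that the children of $t$ are inner. Given a script which uses $s$ as a parent, replace $s$ by a new first variable with parent $t$. The result is a script over $S$, and safety for that script gives the requirement for $u_t$-most $s$.

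Suppose that the children of $t$ are leaves, and consider a requirement $p\not\sim_\sigma q$ which mentions $s$. If $s$ belongs to exactly one of $p$ and $q$, it excludes only finitely many $s$, by Lemma \ref{bounded}. If $s$ belongs to both, put a new output with parent $t$ in front of $\sigma$, and apply safety to this script and the sets $p\setminus\{s\}$ and $q\setminus\{s\}$.
\end{proof}

\begin{theorem}\label{finite}
$\R(\alpha,r,k)$ holds for all $\alpha<\omega^\omega$ and all finite $r$ and $k$.
\end{theorem}
\begin{proof}
Take a tree $T$ of height $n\ge1$. Start with $Y=\emptyset$ and with $S$ consisting of the root; this pair is safe. Apply Lemma \ref{extend} $\omega$ times, arranging that for each $t$ which enters $S$ and each $\gamma<t$, some child $s$ of $t$ with $\min T_s>\gamma$ is added. The union of the sets $Y$ is rainbow. By induction on $j$, its intersection with $T_t$ has order type at least $\omega^j$ whenever $t$ has been chosen and $T_t$ has height $j$. So its order type is at least $\omega^n$.
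\end{proof}

In the next two sections the trees are adapted to $c$. Fix regular cardinals $\theta<\chi$ such that $\mathcal P(\mathcal P(\omega_1))\in H(\theta)\in H(\chi)$. We may assume that the colors are countable ordinals. Given a tree $T$, an inner node $t$ and a finite set $Z$ of trees, say that $A\subseteq\omega_1$ is \emph{available at $t$ over $Z$} if it is definable in $(H(\theta),\in)$ from $c$, members of $Z$, ordinals below $t$, and subtrees $T_s$ with $s<t$.

\section{Triples}

In a tree with arbitrarily long branches, two leaves which have not yet been chosen can be related in infinitely many ways. Each of these could exclude a candidate for the next point, so the counting in Lemma \ref{extend} breaks down. For triples we shall see that only the node at which the two leaves separate matters, and that these nodes can be controlled by finitely many ultrafilters.

Call $c$ \emph{normal} if $p\sim q$ implies $\max p=\max q$. The following reduction is standard; compare \cite{ACS}. The set of $\delta<\omega_1$ such that $p\subseteq\delta$ and $p\sim q$ imply $q\subseteq\delta$ contains a club, and the restriction of $c$ to that club is normal. Since the club has order type $\omega_1$, we may assume in this section that $c$ is normal.

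Let $G$ be a set of inner nodes of a tree $T$. Define ordinals $\rho_G(t)$ by recursion. For a leaf put $\rho_G(t)=0$. For an inner node let $\lambda_G(t)$ be the least ordinal $\lambda$ such that $\rho_G(s)\le\lambda$ for $u_t$-most $s$, and put
\[
 \rho_G(t)=\begin{cases}\lambda_G(t)+1&\text{if }t\in G,\\ \lambda_G(t)&\text{if }t\notin G.\end{cases}
\]
The \emph{rank} of $T$ is the value of $\rho_G$ at the root when $G$ is the set of all inner nodes.

\begin{lemma}\label{rank}
If $\beta\ge1$ and $\lambda_G(t)\ge\omega^\beta$, then there is a nonprincipal ultrafilter $\cN$ on the set of inner nodes such that $G\in\cN$ and $\lambda_H(t)\ge\omega^\beta$ for all $H\in\cN$.
\end{lemma}
\begin{proof}
By induction on the nodes, $\rho_H$ and $\lambda_H$ are monotone in $H$, and
\[
 \lambda_{H\cup H'}\le\lambda_H\oplus\lambda_{H'},\qquad \rho_{H\cup H'}\le\rho_H\oplus\rho_{H'},
\]
where $\oplus$ is the natural sum. The ordinals below $\omega^\beta$ are closed under $\oplus$. Hence $\{H:\lambda_H(t)<\omega^\beta\}$ is an ideal. It contains all singletons and does not contain $G$. Take an ultrafilter which contains $G$ and is disjoint from this ideal.
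\end{proof}

Call $T$ \emph{reflecting over $Z$} if for each inner node $t$ and each $A$ available at $t$ over $Z$, we have $t\in A$ if and only if $u_t$-most children of $t$ are in $A$. By (T2), the parameters which define $A$ are also permitted at $u_t$-most children of $t$. So by induction on the nodes, in a reflecting tree
\begin{equation}\label{reflect}
 A\in U_t\iff t\in A\qquad\text{whenever $A$ is available at $t$ over $Z$.}
\end{equation}

\begin{lemma}\label{reflecting}
Let $\beta,\gamma<\omega_1$ and let $Z$ be a finite set of trees. For club many $\delta$ there is a tree $T$ with root $\delta$ which is reflecting over $Z$, has rank at least $\beta$, and satisfies $\min T>\gamma$.
\end{lemma}
\begin{proof}
We use induction on $\beta$. For $\beta=0$ take a single leaf. Let $\beta>0$, let $N\prec H(\chi)$ be countable with $H(\theta),c,Z,\beta,\gamma\in N$, and put $\delta=N\cap\omega_1$. It is enough to find a tree with root $\delta$.

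List as $A_0,A_1,\dots$ the subsets of $\omega_1$ which belong to $N$ and contain $\delta$. Choose $\beta_i<\beta$ such that for each $\beta'<\beta$ we have $\beta_i\ge\beta'$ for all large $i$. Choose $\gamma_i\ge\gamma$ increasing to $\delta$. Now choose trees $T^i\in N$ recursively, so that $T^i$ is reflecting over $Z\cup\{T^j:j<i\}$, has rank at least $\beta_i$, lies above $\gamma_i$ and above the earlier trees, and has its root in $A_0\cap\dots\cap A_i$. This is possible: the induction hypothesis gives a club in $N$ of possible roots, this club meets $A_0\cap\dots\cap A_i$ because both sets contain $\delta$, and elementarity then gives a suitable tree in $N$.

Make the roots of the $T^i$ the children of $\delta$, with any nonprincipal ultrafilter. The resulting tree has rank at least $\beta$. Reflection holds at the nodes of each $T^i$ by its choice. A set available at $\delta$ belongs to $N$, so it or its complement is some $A_i$. Thus reflection holds at $\delta$ too.
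\end{proof}

\begin{theorem}\label{triples}
$\R(\alpha,3,k)$ holds for all $\alpha<\omega_1$ and all finite $k$.
\end{theorem}
\begin{proof}
Let $\alpha\ge1$. Fix a tree $T$ of rank at least $\omega^\alpha+1$ which is reflecting over $\emptyset$. For distinct leaves $x,x'$, an inner node $s$ and an ordinal $d$, let $P_{xx'}(s,d)$ be the statement
\[
 \{x,d\}\sim_{U_s}\{x',d\},
\]
and let $G_{xx'}$ be the set of inner nodes $v$ for which $P_{xx'}(v,v)$ fails. By normality,
\begin{equation}\label{normal}
 P_{xx'}(s,d)\text{ fails if }\max\{x,x'\}>\max\{s,d\}.
\end{equation}

A \emph{condition} consists of a finite set $Y$ of leaves, a finite set $S$ of inner nodes, and for each $t\in S$ an ordinal $\beta(t)\ge1$ and a nonprincipal ultrafilter $\cN_t$ on the inner nodes, all of whose members $H$ satisfy $\lambda_H(t)\ge\omega^{\beta(t)}$. We require:
\begin{enumerate}
\item[(C1)] $Y$ is rainbow;
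\item[(C2)] $p\not\sim_{U_t}q$ for all $p,q\in[Y]^2$ and $t\in S$;
\item[(C3)] $P_{xx'}(s,t)$ fails for all distinct $x,x'\in Y$ and all $s\le t$ in $S$;
\item[(C4)] $G_{xx'}\in\cN_t$ for all distinct $x,x'\in Y$ and $t\in S$.
\end{enumerate}
By Lemma \ref{rank} there is a condition in which $Y$ is empty and $S$ consists of the root, with $\beta$-value $\alpha$.

\medskip\noindent\underline{Claim 1.} Given a condition and $t\in S$, $U_t$-most leaves $y$ can be added to $Y$.

\medskip\noindent Proof of Claim 1. There are finitely many new requirements, and each has the form $p\not\sim_W q$ for an evasive $W$. In the case of (C4), $W$ is the ultrafilter on pairs $\{v,a\}$ obtained by choosing $v$ according to the given ultrafilter on inner nodes and then $a$ according to $U_v$. A requirement in which $y$ belongs to just one of $p$ and $q$ excludes finitely many $y$, by Lemma \ref{bounded}. This takes care of (C3) and (C4). An instance of (C1) in which $y$ belongs to both triples holds for $U_t$-most $y$ by (C2).

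There remain the instances of (C2) in which $y$ belongs to both pairs. Thus, given distinct $x,x'\in Y$ and $s\in S$, we must show that $P_{xx'}(s,y)$ fails for $U_t$-most $y$. By (\ref{normal}) we may assume that $x,x'<\max\{s,t\}$.

If $s<t$, the set $\{d:P_{xx'}(s,d)\}$ is available at $t$. It does not contain $t$, by (C3). So it is not in $U_t$, by (\ref{reflect}).

If $t\le s$, then for each $y<t$ the set $\{a:\{x,y,a\}\sim\{x',y,a\}\}$ is available at $s$. By (\ref{reflect}), $P_{xx'}(s,y)$ is equivalent to $\{x,y,s\}\sim\{x',y,s\}$. If this held for $U_t$-most $y$ we would have $P_{xx'}(t,s)$, contrary to (C3).

\medskip\noindent\underline{Claim 2.} Given a condition, $t\in S$, $\gamma<t$ and $1\le\beta'<\beta(t)$, some descendant $v$ of $t$ with $\min T_v>\gamma$ can be added to $S$, with $\beta(v)=\beta'$.

\medskip\noindent Proof of Claim 2. Increase $\gamma$ so that it exceeds all members of $Y\cup S$ below $t$. Call an inner node $w>\gamma$ of $T_t$ \emph{acceptable} if, for all $p,q\in[Y]^2$ and all distinct $x,x'\in Y$:
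\begin{enumerate}
\item[(i)] $p\not\sim_{U_w}q$;
\item[(ii)] $P_{xx'}(w,s)$ fails for all $s\in S$ with $s\ge t$;
\item[(iii)] $P_{xx'}(s,w)$ fails for all $s\in S$ with $s<t$.
\end{enumerate}
The node $t$ is acceptable. If $w$ is acceptable and $u_w$-most of its children are inner, then $u_w$-most of its children are acceptable. For (i) and (ii) this follows from the definition of $U_w$. For (iii) it follows from (\ref{normal}) if $\max\{x,x'\}>t$. Otherwise $x,x',s<\gamma$, so $\{d:P_{xx'}(s,d)\}$ is available at $w$, and we use reflection.

Let $G$ be the set of inner nodes which belong to $G_{xx'}$ for all distinct $x,x'\in Y$. By (C4), $G\in\cN_t$, so $\lambda_G(t)>\omega^{\beta'}$. We now descend from $t$. Suppose that we are at an acceptable $w$ with $\lambda_G(w)>\omega^{\beta'}$. Then $u_w$-most children $w'$ satisfy $\rho_G(w')>\omega^{\beta'}$, and in particular are inner. Choose such a child which is acceptable and has $\min T_{w'}>\gamma$. If $w'\in G$, stop. If not, then $\lambda_G(w')>\omega^{\beta'}$ and we continue from $w'$.

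Since there is no infinite branch, we stop at an acceptable $v\in G$, and $\lambda_G(v)\ge\omega^{\beta'}$. Lemma \ref{rank} gives $\cN_v$ with $G\in\cN_v$, so (C4) holds. Requirement (C2) for $v$ is (i). The new instances of (C3) follow from (ii), (iii) and $v\in G$. This proves Claim 2.

\medskip
Apply the two claims $\omega$ times, so as to meet the following countably many demands. For each $t$ which enters $S$ and each $\gamma<t$, some leaf of $T_t$ above $\gamma$ enters $Y$; and for each $\beta'$ with $1\le\beta'<\beta(t)$, Claim 2 is applied to $t,\gamma,\beta'$. Let $Y^*$ be the union of the sets $Y$. It is rainbow.

We show by induction on $\beta(t)$ that $Y^*\cap T_t$ has order type at least $\omega^{\beta(t)}$. For each $\beta'<\beta(t)$, including $\beta'=0$, and each $\gamma<t$, this set has a subset of type $\omega^{\beta'}$ which lies above $\gamma$ and is bounded below $t$. So its type is at least $\omega^{\beta'+1}$ for each $\beta'<\beta(t)$, as required. At the root we find that $Y^*$ has order type at least $\omega^\alpha\ge\alpha$.
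\end{proof}

\section{Quadruples}

In this section $r=4$. We run the construction of Theorem \ref{finite} on a sequence of trees of increasing heights, which are chosen along the way. The requirements coming from trees not yet chosen have to be anticipated, and for this we use an ultrafilter on the set of trees.

Fix an ultrafilter $\cU$ on $\omega_1$ which extends the club filter. Call a tree \emph{flat over $Z$} if, for each inner node $t$, the ultrafilters $U_t$ and $\cU$ agree on all sets available at $t$ over $Z$.

\begin{lemma}\label{flat}
For each $n\ge1$, each finite set $Z$ of trees and each club $E$, there is a tree $T\subseteq E$ of height $n$ which is flat over $Z$.
\end{lemma}
\begin{proof}
For $n=1$, take a countable $N\prec H(\chi)$ with $H(\theta),c,\cU,E,Z\in N$, and let the root be $\delta=N\cap\omega_1$. Each member of $\cU\cap N$ is unbounded in $\delta$. As leaves take an increasing sequence in $E\cap\delta$ which is almost contained in each member of $\cU\cap N$, with any nonprincipal ultrafilter. The sets available at $\delta$ belong to $N$, so the tree is flat.

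For $n+1$, choose trees $T^0,T^1,\dots\subseteq E$ of height $n$, each above the earlier ones, with $T^i$ flat over $Z\cup\{T^j:j<i\}$. Make their roots the children of their supremum $\delta$, with any nonprincipal ultrafilter. A set available at $\delta$ is available at the root of $T^i$ over $Z\cup\{T^j:j<i\}$ for all large $i$. So the new tree is flat over $Z$.
\end{proof}

Let $T$ have height $n$, and let $J\subseteq\{1,\dots,n-1\}$. The \emph{contraction} of $T$ to $J$ keeps the nodes whose distance from the root is in $J\cup\{0,n\}$. The ultrafilter at a kept inner node is the iterated limit of the original ultrafilters down to the next kept level. This is a tree of height $|J|+1$, and the ultrafilters $U_t$ are unchanged. A contraction of a contraction is a contraction. Contraction preserves flatness over $Z$, since the new subtrees are definable from the old ones.

If $\cX$ is a set of trees of height $m$, call $T$ \emph{$\cX$-homogeneous} if all or none of its contractions of height $m$ belong to $\cX$.

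\begin{lemma}\label{Tn}
For each $n\ge1$ there is an ultrafilter $\cT_n$ on the trees of height $n$ such that, for each finite $Z$, each club $E$, each $m\ge 1$ and each set $\cX$ of trees of height $m$, $\cT_n$-most trees are flat over $Z$, contained in $E$, and $\cX$-homogeneous.
\end{lemma}
\begin{proof}
We check the finite intersection property. Finitely many sets $Z$ and finitely many clubs can be replaced by one of each. Lemma \ref{flat} gives trees in $E$, flat over $Z$, of any height $N$. Each of the finitely many given sets $\cX$ induces a partition of $[\{1,\dots,N-1\}]^{m-1}$ into two classes. If $N$ is large enough, the finite Ramsey theorem gives a set $J$ of size $n-1$ which is homogeneous for all these partitions. Take the contraction to $J$.
\end{proof}

Let $\cT$ be the limit of the $\cT_n$ along a nonprincipal ultrafilter on the positive integers. For $m\ge1$, let $\cS_m$ consist of the sets $\cX$ of trees of height $m$ such that, for $\cT$-most $T$, all contractions of $T$ of height $m$ belong to $\cX$. By Lemma \ref{Tn}, $\cS_m$ is an ultrafilter.

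We now allow two more kinds of variables in scripts. Neither has a parent.
\begin{itemize}
\item A \emph{$\cU$-variable} ranges over $\omega_1$ according to $\cU$. It is an output.
\item A \emph{tree variable of height $m$} ranges over trees according to $\cS_m$. The root of its value serves as the parent of a single chain of $m$ later variables, the last of which is an output.
\end{itemize}
An \emph{extended script over $S$} may have at most one variable of each new kind. It may have a tree variable only if it has a $\cU$-variable. The height $m$ must be at most the number of variables outside the chain, the tree variable itself included.

Extended scripts determine evasive ultrafilters. For given $S$, only finitely many of them have at most three outputs. From now on \emph{safe} refers to extended scripts. Lemma \ref{extend} remains true with the same proof, since the two ways of inserting a first variable used there take extended scripts to extended scripts.

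Call an extended script \emph{$n$-remote} if it is over the root of a tree of height $n$ alone, uses that root, and has exactly three outputs, one of which is a $\cU$-variable. Letting the tree itself be chosen first, according to $\cT_n$, turns an $n$-remote script into an evasive ultrafilter $W$ on triples. As $n$ and the script vary we get countably many such $W$. By Lemma \ref{bounded}, for each $x$ only countably many $x'$ satisfy $\{x\}\sim_W\{x'\}$ for one of them. Taking closure points, fix a club $E$ such that
\begin{equation}\label{remote}
 \{x\}\not\sim_W\{x'\}\quad\text{for all }x,x'\in E\text{ and all these }W.
\end{equation}

\begin{lemma}\label{newtree}
Let $(Y,S)$ be safe, with $Y\subseteq E$. For $\cT$-most $T$, the pair remains safe when the root of $T$ is added to $S$.
\end{lemma}
\begin{proof}
Let $Z$ be the finite set of trees from which the members of $S$ are taken. We may assume that $T$ is flat over $Z$ and lies above $Y$ and above the trees in $Z$. We must consider requirements $p\not\sim_\sigma q$, where $p,q\subseteq Y$ and $\sigma$ has at most three outputs, at least one of them in $T$.

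\medskip\noindent\underline{Case 1.} $\sigma$ has a $\cU$-variable, no tree variable, and exactly one output in $T$.

The variables ranging over $T$ form a chain. Split it into maximal runs of variables which are consecutive in $\sigma$, say $m$ runs. Let $T'$ be the contraction of $T$, of height $m$, to the levels at which the runs end. Replace each run by a single variable, and put a tree variable of height $m$ at the beginning. Since the runs are separated by other variables, this gives an extended script $\sigma'$ over $S$. The relation $\sim_\sigma$ is the one obtained from $\sigma'$ by giving its first variable the value $T'$.

By safety, for each $\sigma',p,q$ the values of the first variable for which the requirement holds form a set in $\cS_m$. There are only finitely many possibilities for $\sigma',p,q$, whatever the height of $T$. So by the definition of $\cS_m$, $\cT$-most $T$ meet all requirements of Case 1.

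\medskip\noindent\underline{Case 2.} $\sigma$ has a $\cU$-variable, and Case 1 does not apply.

Then $\sigma$ has two outputs in $T$, or one in $T$ and one below a tree variable. This accounts for all three outputs. So $\sigma$ uses no member of $S$ and is $n$-remote, where $n$ is the height of $T$, and we need only consider singletons $p,q$. For each $n$ there are finitely many such requirements, and by (\ref{remote}) $\cT_n$-most $T$ meet them all. Hence $\cT$-most $T$ meet all requirements of Case 2.

\medskip\noindent\underline{Case 3.} $\sigma$ has no $\cU$-variable, and so no tree variable.

Fix $T$ which meets the requirements of the first two cases. One output $z$ is almost surely the largest, and it ranges over $T$. Fix values of the variables preceding $z$, and let $v$ be the value of the parent of $z$. The following two statements hold almost surely. First, the earlier outputs are below $v$. Second, every node $w$ already fixed which is the parent of a variable after $z$ is below $v$. Indeed, if $w\ge v$, then by (T2) that variable would almost surely lead to an output larger than $z$.

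Let $A$ be the set of ordinals $d$ such that, when $z$ is given the value $d$, the set $F$ of outputs almost surely satisfies $p\cup F\sim q\cup F$. The two statements show that $A$ is available at $v$ over $Z$. So $A\in U_v$ if and only if $A\in\cU$. Thus the truth value of $p\sim_\sigma q$ does not change if we make $z$ a $\cU$-variable, in the same place, and delete the variables which no longer lead to an output. The new script is either over $S$ or falls under Case 1 or Case 2. Hence $p\not\sim_\sigma q$.
\end{proof}

\begin{theorem}\label{quadruples}
$\R(\omega^\omega,4,k)$ holds for all finite $k$.
\end{theorem}
\begin{proof}
Start with $Y=S=\emptyset$ and proceed in $\omega$ steps, keeping the pair safe. At infinitely many steps use Lemma \ref{newtree} to add the root of a tree which is contained in $E$, lies above the earlier trees, and has greater height than they do. At the other steps use Lemma \ref{extend} as in the proof of Theorem \ref{finite}. The union of the sets $Y$ is rainbow. It meets each chosen tree of height $n$ in a set of order type at least $\omega^n$. So its order type is at least $\omega^\omega$.
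\end{proof}

\section{Colorings without long rainbow sets}

All three examples have the same form. Suppose that to some of the sets $F\in[\omega_1]^{r-1}$ we have assigned a pair $h(F)\in[\omega_1]^2$. Whenever $h(F)=\{x,x'\}$ and $x,x'<\min F$, give $\{x\}\cup F$ and $\{x'\}\cup F$ a common color, used nowhere else. Give every other $r$-element set a color of its own. An $r$-element set determines $F$ as the set of its $r-1$ largest members, so this defines a $2$-bounded coloring $c_h$. A set $Y$ is not rainbow for $c_h$ if it has a subset $F$ with $h(F)\subseteq Y\cap\min F$.

The first example is a direct application of Todor\v{c}evi\'c's theorem \cite{T87} that there is a function from $[\omega_1]^2$ to $\omega_1$ which takes every value on the pairs of every uncountable set.

\begin{theorem}\label{neg3}
$\R(\omega_1,3,2)$ is false.
\end{theorem}
\begin{proof}
By the theorem just quoted there is $h:[\omega_1]^2\to[\omega_1]^2$ which takes every value on the pairs of every uncountable set. If $Y$ is uncountable and $x<x'$ are its first two members, there is a pair $F\subseteq Y$ above $x'$ with $h(F)=\{x,x'\}$. So $Y$ is not rainbow for $c_h$.
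\end{proof}

The other two examples use oscillation of finite sets of integers. The next lemma is a standard application of that method (see \cite{T07} for the method), and we include a proof for completeness.

\begin{lemma}\label{osc}
For each $d<\omega_1$ there is $o_d:[d]^2\to\omega$ such that, for each $j\ge1$, every $X\subseteq d$ of order type at least $\omega^j$ contains a pair on which $o_d$ has the value $j$.
\end{lemma}
\begin{proof}
Fix an injection $e:d\to\omega$. For $x\le d$ put
\[
 m_n(x)=\min\bigl(\{y\in[x,d):e(y)<n\}\cup\{d\}\bigr),\qquad
 K(x)=\{n:m_{n+1}(x)\ne m_n(x)\}.
\]
Since $m_n(x)=x$ for large $n$, the set $K(x)$ is finite. List $K(a)\mathbin{\triangle}K(b)$ increasingly, and divide it into maximal runs belonging to the same one of the two sets. Let $o_d(\{a,b\})$ be half the number of runs, rounded down.

Let $y\le d$ be a limit ordinal, and let $N$ be so large that $m_N(y)=y$. For all $y'<y$ sufficiently close to $y$ we have $m_n(y')=m_n(y)$ for $n\le N$. So $K(y')$ is obtained from $K(y)$ by adding a nonempty set of integers, all at least $N$.

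Put $X^{(0)}=X$, and let $X^{(i+1)}$ be the set of $y>0$ with $\sup(X^{(i)}\cap y)=y$. The hypothesis on $X$ implies that $X^{(j)}$ is nonempty. Start with $a_0=b_0\in X^{(j)}$. For $i<j$ choose $a_{i+1}<a_i$ and then $b_{i+1}<b_i$ in $X^{(j-i-1)}$, so that each choice adds to the corresponding set $K$ a nonempty set of integers larger than all those used before. Then $a_j,b_j\in X$, and $K(a_j)\mathbin{\triangle}K(b_j)$ has exactly $2j$ runs.
\end{proof}

For $2\le y<\omega_1$ fix $\pi_y:\omega\to[y]^2$ which maps the positive integers onto $[y]^2$.

\begin{theorem}\label{neg4}
$\R(\omega^\omega+1,4,2)$ is false.
\end{theorem}
\begin{proof}
For $a<b<d$ let $h(\{a,b,d\})=\pi_d(o_d(\{a,b\}))$. Let $Y$ have order type $\omega^\omega+1$, with first members $x<x'$ and last member $d$. Choose $j\ge1$ with $\pi_d(j)=\{x,x'\}$. By Lemma \ref{osc} there are $a<b$ in $Y\cap(x',d)$ with $o_d(\{a,b\})=j$. So $Y$ is not rainbow for $c_h$.
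\end{proof}

\begin{theorem}\label{neg5}
For $5\le r<\omega$, $\R(\omega^\omega,r,2)$ is false.
\end{theorem}
\begin{proof}
If $y<a<b<d$ are the first four members of $F\in[\omega_1]^{r-1}$ and $y\ge2$, let $h(F)=\pi_y(o_d(\{a,b\}))$. Let $Y$ have order type $\omega^\omega$, with first members $x<x'<y$. Choose $j\ge1$ with $\pi_y(j)=\{x,x'\}$, and then $d\in Y$ such that $Y\cap(y,d)$ has order type $\omega^j$. Lemma \ref{osc} gives $a<b$ in this set with $o_d(\{a,b\})=j$. Add $r-5$ members of $Y$ above $d$ to $\{y,a,b,d\}$. This gives $F\subseteq Y$ with $h(F)=\{x,x'\}$, so $Y$ is not rainbow for $c_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The statement $\R(\alpha,r,k)$ is preserved when $\alpha$ or $k$ is decreased. So the positive assertions follow from Theorems \ref{finite}, \ref{triples} and \ref{quadruples}, and the negative ones from Theorems \ref{neg3}, \ref{neg4} and \ref{neg5}.
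\end{proof}

\section{Open problems}

For pairs, the rainbow set in Theorem \ref{pairs} can be taken to be closed in its supremum \cite{T83}. The set constructed in Theorem \ref{triples} consists of leaves and omits the inner nodes at which they accumulate.

\begin{question}
Does every $2$-bounded coloring of $[\omega_1]^3$ have, for each $\alpha<\omega_1$, a rainbow set of order type $\alpha$ which is closed in its supremum?
\end{question}

The Baumgartner--Hajnal theorem also applies to uncountable sets of reals, whereas our reflecting trees use the order of $\omega_1$.

\begin{question}
Does every $2$-bounded coloring of the triples from an uncountable set of reals have well-ordered rainbow subsets of every countable order type?
\end{question}

Finally, the colorings in Theorems \ref{neg4} and \ref{neg5} rely on the countability of the proper initial segments of $\omega_1$.

\begin{question}
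Let $r\ge4$. Does {\sf ZFC} prove that every $2$-bounded coloring of $[\omega_{r-2}]^r$ has rainbow sets of every countable order type?
\end{question}

\end{document}
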